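\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{An Exact Characterization of\\ Biased-Belief Equilibrium Outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which outcomes can persist when players are committed to distorted beliefs about each other's strategies. Heller and Winter (2020) gave separate necessary and sufficient conditions for two-player interval games with monotone externalities and monotone differences. We give one condition that is both necessary and sufficient in every two-player interval game with unique best replies, with neither monotonicity assumption. We also close the gap in their own class of games, ties included. Exact characterizations extend to every level of observability and, under strategic complements or substitutes, to any number of players. Full collusion, which cannot be sustained in a Cournot duopoly, can be sustained with three or more firms.
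\end{abstract}

\section{Introduction}

A player who misreads his opponent makes mistakes, but he also changes what the opponent can gain by changing her own behavior. A distorted belief can therefore pay for itself. The biased-belief equilibrium (henceforth, BBE) of \citet{HW} (henceforth, HW) captures this idea. Each player has a continuous, increasing function that turns the opponent's real strategy into a perceived one, and he best-replies to what he perceives. In equilibrium, no player gains from having a different function.

HW's main results (their Propositions 4--6) concern two-player games in which strategies are numbers, each payoff increases in the opponent's strategy, and each marginal payoff is monotone in the opponent's strategy. They place the set of BBE outcomes between an inner and an outer bound. The two bounds can be far apart, and the assumptions exclude games as common as the Tullock contest. In this paper we determine the set itself, and we do so well beyond this class.

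\paragraph{Main Results}
Call a player \emph{tempted} if he is not best-replying to the opponent's real strategy. Proposition \ref{p:unique} covers all interval games with unique best replies. It shows that an undominated profile is a BBE outcome iff each tempted player faces an \emph{aligned threat}, which means three things. The opponent has an undominated strategy that holds the player to his equilibrium payoff. Each step toward this strategy leaves the player, at his equilibrium strategy, below that payoff. Finally, the opponent is led to this strategy by a change of belief in the direction of the temptation. Dropping the last requirement characterizes weak BBE outcomes. Nothing is assumed about externalities or cross-derivatives, and the games covered include an open and dense set of all interval games.

We then allow ties between best replies. Proposition \ref{p:ext} treats games with monotone externalities and arbitrary cross-derivatives. Proposition \ref{p:mono} gives the exact sets of BBE and strong BBE outcomes in HW's entire class. Their necessary conditions turn out to be sufficient under strategic complements. In the other two cases one more condition is needed.

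\paragraph{Additional Results}
Proposition \ref{p:partial} gives the exact set of outcomes for each positive probability of observing a deviation. Proposition \ref{p:n} does so for $n$-player games with strategic complements or substitutes. Under substitutes, a third player changes the prediction. One opponent can react slightly to a deviation, and the others can react strongly to him. This sustains full collusion in Cournot competition, with pessimistic beliefs.

\paragraph{Structure}
Section \ref{s:lit} reviews earlier work, and Section \ref{s:model} sets up the model. Sections \ref{s:main} and \ref{s:add} contain the main and the additional results. Section \ref{s:conc} lists the cases that we leave open. The formal proofs are in Appendix \ref{s:proofs}.

\section{Related Literature and Contributions}\label{s:lit}

The model, the solution concepts, and the closest results are HW's; we follow the numbering of their arXiv version. We know of no later sharpening of their Propositions 4--6. Two ideas in our proofs are also theirs. One is to use a belief that is constant on one side of the equilibrium strategy and steep on the other. The other is the deviation to a constant belief that establishes condition (III) below. Our contribution is to identify exactly when some deterring belief exists.

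That the sign of the opponent's reaction determines the useful direction of a commitment goes back to \citet{FT} and \citet{BGK}. \citet{BH} find a similar pattern for players who bias their estimates of the effects of their own actions. In our characterization the relevant reaction is the one at the \emph{perceived} strategy. This is what allows us to handle non-monotone best replies.

A biased belief induces a reaction function. Commitment to conditional behavior typically yields folk theorems \citep{Ten,KKLS}. \citet{GH} prove one for arbitrary reaction functions in finite two-player games. They also show that with four or more players every outcome can be supported, by making deviations destroy all fixed points. In the present model reactions are continuous, monotone, and undominated, and fixed points always exist. Our Lemma \ref{l:trigger} is in the spirit of the continuous trigger strategies of \citet{FS}.

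\section{Model}\label{s:model}

\subsection{Underlying Game}

There are two players, $i$ and $j$. In an \emph{interval game}, each $S_i$ is a nondegenerate compact interval, and each payoff $\pi_i(s_i,s_j)$ is twice continuously differentiable and weakly concave in $s_i$. Let $BR(s_j)\subseteq S_i$ be the set of best replies to $s_j$, and let $V_i(s_j)=\max_{s_i}\pi_i(s_i,s_j)$. The correspondence $BR$ has a closed graph, and its values are nonempty compact intervals. Hence the set $S_i^U=BR(S_j)$ of \emph{undominated} strategies is a compact interval. The \emph{undominated minmax payoff} is $M_i^U=\min_{s_j\in S_j^U}V_i(s_j)$.

The game has \emph{positive externalities} if $\partial\pi_i/\partial s_j>0$ for both players. It is \emph{monotone} if, in addition, each $\partial\pi_i/\partial s_i$ is either strictly increasing in $s_j$ (\emph{increasing differences}) or strictly decreasing in $s_j$ (\emph{decreasing differences}). Strategic complements, strategic substitutes, and opposing differences are the cases in which both players, neither player, or one player has increasing differences. In a monotone game, the first-order conditions give two standard facts.
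\begin{description}
\item[(M1)] If $z<z'$, then $\max BR(z)\le\min BR(z')$ under increasing differences, and $\min BR(z)\ge\max BR(z')$ under decreasing differences.
\item[(M2)] An interior strategy is a best reply to at most one strategy.
\end{description}

\subsection{Biased Beliefs and BBE}

A \emph{biased belief} of player $i$ is a continuous function $\psi_i:S_j\to S_j$. It is \emph{monotone} if it is weakly increasing, and \emph{blind} if it is constant. A profile $s$ is an \emph{equilibrium} under $(\psi_i,\psi_j)$ if $s_i\in BR(\psi_i(s_j))$ for both players. One exists by Kakutani's theorem.

Fix a profile $s^*$ and write $v_i=\pi_i(s_i^*,s_j^*)$. Suppose that player $i$ deviates to an arbitrary biased belief $\psi_i'$. An equilibrium $(s_i,s_j)$ under $(\psi_i',\psi_j)$ is \emph{implausible} if $\psi_j(s_i)=\psi_j(s_i^*)$, $s_j\ne s_j^*$, and $(s_i,s_j^*)$ is also an equilibrium. Otherwise it is \emph{plausible}. It follows that plausible equilibria exist. We state HW's solution concepts one player at a time.

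\begin{defn}
Let $s_j^*\in BR(\psi_j(s_i^*))$. The belief $\psi_j$ \emph{deters} player $i$ at $s^*$ if, after every deviation $\psi_i'$, some plausible equilibrium gives him at most $v_i$. It deters him \emph{weakly} if some equilibrium does so, and \emph{strongly} if every equilibrium does so.

The pair $((\psi_1,\psi_2),s^*)$ is a \emph{BBE} (\emph{strong BBE}) if both beliefs are monotone and each deters (strongly deters) the other player. It is a \emph{weak BBE} (\emph{non-monotone strong BBE}) if each belief, monotone or not, weakly (strongly) deters the other player. In each case $s^*$ is the \emph{outcome}.
\end{defn}

Every outcome is undominated, since each strategy is a best reply to some belief.

\subsection{Temptations and Threats}

Let $\sigma_i=1$ if $s_i^*<\min BR(s_j^*)$, let $\sigma_i=-1$ if $s_i^*>\max BR(s_j^*)$, and let $\sigma_i=0$ otherwise. Player $i$ is \emph{tempted} if $\sigma_i\neq0$, or equivalently if $V_i(s_j^*)>v_i$. We write $(a,b]$ for the segment from $a$ to $b$ with $a$ removed, whichever of the two is larger.

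A threat consists of a belief $t$ that justifies the opponent's equilibrium strategy, and a belief $t'$ that justifies a punishment $y'$. Formally:

\begin{defn}
A \emph{threat} to a tempted player $i$ at $s^*$ is a triple $(t,t',y')\in S_i\times S_i\times S_j$ with $s_j^*\in BR(t)$ and $y'\in BR(t')$, such that
\begin{description}
\item[(T1)] $V_i(y')\le v_i$, and
\item[(T2)] $\pi_i(s_i^*,y)<v_i$ for each $y\in(s_j^*,y']$.
\end{description}
The threat is \emph{aligned} if $\sigma_i\cdot(t'-t)\ge0$.
\end{defn}

Under positive externalities $V_i$ is strictly increasing, so (T1) implies $y'<s_j^*$, and hence implies (T2).

\section{Main Results}\label{s:main}

\subsection{Games with Unique Best Replies}

Our first result shows that threats are all that matters when best replies are unique. This is the case whenever each payoff is strictly concave in the player's own strategy. The games with $\partial^2\pi_i/\partial s_i^2<0$ are open and dense among interval games in the $C^2$ norm, as one sees by subtracting $\epsilon s_i^2$ from each payoff.

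\begin{prop}\label{p:unique}
Let $G$ be an interval game with unique best replies.
\begin{enumerate}
\item The following are equivalent: (a) $s^*$ is a BBE outcome; (b) $s^*$ is a strong BBE outcome; (c) $s^*$ is undominated and each tempted player faces an aligned threat.
\item The following are equivalent: (a) $s^*$ is a weak BBE outcome; (b) $s^*$ is a non-monotone strong BBE outcome; (c) $s^*$ is undominated and each tempted player faces a threat.
\end{enumerate}
\end{prop}

\begin{proof}[Sketch of Proof (formal proof in Appendix \ref{a:unique})]
Move the tempted player's strategy in the direction of his temptation, and let the opponent react. Stop when he is first best-replying to this reaction. Since he has not gained, the reaction at that point satisfies (T1). Along the way he preferred his new strategy to $s_i^*$, which gives (T2). Conversely, given a threat, let the opponent's belief run from $t$ to $t'$ as soon as the player starts to move. By (T2), this can be done continuously and fast enough that he never gains.
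\end{proof}

Part 2 contains HW's folk theorem for interval games (their Proposition 9). That result assumes that $\pi_i$ is convex in $s_j$ and that $v_i>M_i^U$. Under these assumptions the minmaxing strategy satisfies (T1) strictly, and convexity then gives (T2).

Part 1 applies to games in which strategies are complements in one region and substitutes in another.

\begin{example}[\emph{Tullock contest}]
Let $\pi_i=s_i/(s_i+s_j)-s_i$ and $S_i=[\delta^2,(1-\delta)^2]$, where $0<\delta<\frac12$. The best reply to $t$ is $\sqrt t-t$. It rises from $\delta(1-\delta)$ to $\frac14$ at $t=\frac14$, and then falls back to $\delta(1-\delta)$. Also $V_i(y)=(1-\sqrt y)^2$, so $M_i^U=V_i(\frac14)=\frac14$.

By (T1), a tempted player must get at least $\frac14$. A player who is not tempted gets $V_i(s_j^*)\ge\frac14$ at any undominated profile. Conversely, suppose that $s^*$ is undominated and a tempted player gets at least $\frac14$. Then $s_j^*<\frac14$, and $t'=y'=\frac14$ satisfies (T1) and (T2). The strategy $s_j^*$ is a best reply to one belief on each side of $\frac14$, so the threat can be aligned with either temptation.

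Thus the BBE outcomes are exactly the undominated profiles that give each player at least $\frac14$. They include $(e,e)$ for each $e\in[\delta(1-\delta),\frac14]$. In this game monotonicity of beliefs excludes no weak BBE outcome.
\end{example}

\subsection{Games with Positive Externalities}

When best replies are not unique, a deviator can use a non-blind belief to affect which best reply the opponent plays. The next result shows that under positive externalities the criterion survives, except possibly when the equilibrium strategy is tied with the punishment. For strong BBE there is no exception. Write $\bar b(t)=\max BR(t)$.

\begin{prop}\label{p:ext}
Let $G$ be an interval game with positive externalities.
\begin{enumerate}
\item If $s^*$ is a BBE outcome, then it is undominated and each tempted player faces an aligned threat.
\item If $s^*$ is undominated and each tempted player $i$ faces an aligned threat $(t,t',y')$ with $s_j^*\notin BR(t')$, then $s^*$ is a BBE outcome.
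\item The profile $s^*$ is a strong BBE outcome iff for each player $i$ there is $t\in S_i$ with $\bar b(t)=s_j^*$ and, if he is tempted, there is also $t'\in S_i$ with $\sigma_i\cdot(t'-t)>0$, $V_i(\bar b(t'))\le v_i$, and $\bar b<s_j^*$ on $(t,t']$.
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{a:ext}. The following example shows that, in the presence of ties, part 1 needs its assumption on externalities.

\begin{example}\label{e:fail}
Let $S_1=S_2=[0,1]$, $\pi_1=s_1s_2+2s_2-3s_2^2$, and $\pi_2=-(s_2-s_1)^2$. Consider $s^*=(\frac14,\frac14)$. Player 2 is best-replying, and is deterred by the blind belief $\psi_1\equiv0$. Let $\psi_2$ be the identity. Since $s_1=1$ is a best reply to everything, $(1,1)$ is a plausible equilibrium after any deviation of player 1. It gives him $0<\frac38=v_1$, so $s^*$ is a BBE outcome. Yet $\sigma_1=1$, so an aligned threat needs $y'>\frac14$. This violates (T2), because $\pi_1(\frac14,\cdot)$ has a positive derivative at $\frac14$.
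\end{example}

\subsection{Monotone Games}

In monotone games HW show that conditions (I)--(III) below are necessary for a BBE outcome. They show that these are sufficient once (II) is strengthened to $v_i>\tilde M_i^U$, where $\tilde M_i^U=\min_{t\in S_i^U}V_i(\bar b(t))\ge M_i^U$.

Let $\tau_i=\min S_i$ if player $j$ has increasing differences, and $\tau_i=\max S_i$ otherwise. This is the belief under which player $j$ invests least. Our next result settles every profile that lies between HW's bounds. Formally:

\begin{prop}\label{p:mono}
Let $G$ be a monotone game.
\begin{enumerate}
\item The profile $s^*$ is a BBE outcome iff the following hold for each player $i$:
\begin{description}
\item[(I)] $s_i^*\in S_i^U$;
\item[(II)] $v_i\ge M_i^U$;
\item[(III)] $\sigma_i\le0$ if player $j$ has increasing differences, and $\sigma_i\ge0$ otherwise;
\item[(IV)] if $\sigma_i\neq0$ and $s_j^*\in BR(\tau_i)$, then $s_j^*$ is a best reply to every strategy, and for each $z\in S_j$ there is $x\in BR(z)$ with $\sigma_i\cdot(x-s_i^*)>0$.
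\end{description}
\item The profile $s^*$ is a strong BBE outcome iff, for each player $i$, the strategy $s_i^*$ is the largest best reply to some strategy, $v_i\ge V_i(\bar b(\tau_i))$, and (III) holds.
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{a:mono}. Condition (IV) concerns an opponent who already holds his most extreme belief. If he cannot be made to notice the deviation, then he cannot plausibly punish it. The condition simplifies in the leading cases.

\begin{cor}\label{c:mono}
Under strategic complements, (I)--(III) characterize the BBE outcomes. The same is true in any monotone game in which both sets $BR(\tau_i)$ are singletons. Under strategic substitutes, the BBE outcomes are the profiles that satisfy (I)--(III) and have $s_j^*\notin BR(\tau_i)$ for each tempted player $i$.
\end{cor}

\begin{proof}
Assume (I)--(III) for both players, and suppose that $\sigma_i\ne0$ and $s_j^*\in BR(\tau_i)$. Since $V_i(s_j^*)>v_i\ge M_i^U$, we have $s_j^*>\min S_j^U=\min BR(\tau_i)$. So $BR(\tau_i)$ is not a singleton. Moreover, by (M2), if $s_j^*$ is a best reply to two strategies, then $s_j^*=\max S_j$.

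Under complements, $s_i^*>\max BR(s_j^*)\ge\tau_i$. By (III) for player $j$ and (M1),
\[
s_j^*\ge\min BR(s_i^*)\ge\max BR(\tau_i)\ge s_j^*.
\]
Thus $s_j^*$ is a best reply to both $\tau_i$ and $s_i^*$. Then $s_i^*>\max BR(\max S_j)$, contradicting (I). Under substitutes, the conclusion of (IV) would give $s_j^*=\max S_j$ and $s_i^*<\min BR(\max S_j)$, again contradicting (I).
\end{proof}

\begin{example}[\emph{Neither of HW's bounds is tight}]
Let $S_i=[0,1]$ and $\pi_i=s_i(1-s_j)+2s_j$, a game with strategic substitutes. Here $BR(t)=\{1\}$ for $t<1$ and $BR(1)=[0,1]$, so $M_i^U=1$ and $\tilde M_i^U=2$. No payoff exceeds 2, so HW's sufficient conditions hold nowhere. Their necessary conditions hold on a neighborhood of $(\frac12,\frac12)$, where each player gets $\frac54$. By Corollary \ref{c:mono}, the BBE outcomes are exactly the Nash equilibria, namely the profiles with $\max\{s_1,s_2\}=1$.
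\end{example}

\section{Additional Results}\label{s:add}

\subsection{Partial Observability}

In HW's Appendix E, the opponent observes a deviation with probability $p$, and otherwise keeps playing $s_j^*$. A deviator with belief $\psi_i'$ maximizes $p\,\pi_i(s_i,\psi_i'(s_j))+(1-p)\pi_i(s_i,\psi_i'(s_j^*))$. As in the examples there, we evaluate him by his true expected payoff. The resulting notion is called $p$-BBE. HW's sufficient conditions apply when $p$ exceeds an unspecified threshold. For strictly concave games we obtain the exact answer for each $p$.

\begin{prop}\label{p:partial}
Let $0<p\le1$, and let each $\pi_i$ be strictly concave in $s_i$. Then Proposition \ref{p:unique} holds for $p$-BBE and its variants, with (T1) replaced by
\[
\max_{x\in S_i}\ \bigl[p\,\pi_i(x,y')+(1-p)\,\pi_i(x,s_j^*)\bigr]\le v_i .
\]
\end{prop}

The proof is in Appendix \ref{a:unique}.

\begin{example}[\emph{Input game}]
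Let $S_i=[0,1]$ and $\pi_i=s_is_j-s_i^2/(2\rho)$, with $\frac12<\rho<1$. Consider $(e,e)$ with $0<e\le\rho$. Both players are tempted downward. The most severe candidate for a threat is $(e/\rho,0,0)$, which is aligned and satisfies (T2). The modified (T1) reads $\rho(1-p)^2e^2/2\le e^2(1-\frac1{2\rho})$. Thus $(e,e)$ is a $p$-BBE outcome iff $p\ge1-\sqrt{2\rho-1}/\rho$.
\end{example}

\subsection{Any Number of Players}

Let there be $n\ge2$ players with interval strategy sets. Each $\pi_i$ is twice continuously differentiable and strictly concave in $s_i$, and $\partial\pi_i/\partial s_k>0$ for $k\ne i$. The game has strategic complements (substitutes) if $\partial^2\pi_i/\partial s_i\partial s_k>0$ ($<0$) for all $k\ne i$.

A biased belief is now a continuous map $\psi_i:S_{-i}\to S_{-i}$, and it is monotone if it preserves the coordinatewise order. Since best replies are unique, a player whose perception is unchanged does not change his strategy. Plausibility therefore imposes nothing, and we define a BBE as a weak BBE with monotone beliefs. The other definitions are unchanged. Write $S_i^U=[\ell_i,h_i]$, so that $M_i^U=V_i(\ell_{-i})$.

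\begin{prop}\label{p:n}
Under either strategic complements or strategic substitutes, every BBE outcome satisfies (I) and (II) for each player. Let $s^*$ be a profile that does so.
\begin{enumerate}
\item Under complements, $s^*$ is a strong BBE outcome iff $\sigma_i\le0$ for each $i$. It is a BBE outcome iff each player $i$ with $\sigma_i=1$ has at least two opponents $k$ with $s_k^*>\ell_k$.
\item Under substitutes, $s^*$ is a BBE outcome iff each player $i$ with $\sigma_i=-1$ has an opponent $w$ such that
\begin{equation}\label{eq:w}
s_w^*<h_w\qquad\text{and}\qquad V_i\bigl(s_w^*,(\ell_k)_{k\ne i,w}\bigr)<v_i .
\end{equation}
\end{enumerate}
\end{prop}

The proof is in Appendix \ref{a:n}. For $n=2$, inequality \eqref{eq:w} cannot hold, and both parts reduce to (III). For $n\ge3$, part 2 has the following intuition. When player $i$ invests less, monotone beliefs can only push the others to invest more. But a slight increase by player $w$ can make all the remaining players invest as little as possible. Inequality \eqref{eq:w} says that this suffices even though $w$ takes no part in the punishment.

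\begin{example}[\emph{Collusion in Cournot competition}]\label{e:cournot}
Let $\pi_i=q_i(1-\sum_kq_k)$ with $q_i\in[\eta,1]$ and $\eta>0$ small. With $s_i=-q_i$, this game has positive externalities and strategic substitutes. Full collusion, $q_i=\frac1{2n}$, gives each firm $\frac1{4n}$, and has $\sigma_i=-1$. As $\eta\to0$, the value of $V_i$ in \eqref{eq:w} tends to $\frac1{36}$ if $n=3$, and to $0$ if $n\ge4$. Hence, for small $\eta$, full collusion is a BBE outcome iff $n\ge3$.

This does not depend on selecting among equilibria. Let $n=3$ and $\eta=0$, and place the firms in a cycle. Each firm believes that its successor produces nothing, and perceives its predecessor's output $q$ as
\[
\psi(q)=\begin{cases}\max\{0,\,10q-1\}& q\le\frac16,\\ \min\{1,\,q+\frac12\}& q\ge\frac16.\end{cases}
\]
It therefore produces $(1-\psi(q))/2$. A deviator produces at most $\frac12$, and his output determines the other two outputs.
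\begin{itemize}
\item If he produces $\frac16+d$ with $d\ge0$, the others produce $\frac16-\frac d2$ and $\min\{\frac12,\frac16+\frac{5d}2\}$. His profit is $\frac1{12}-3d^2$ in the case $d\le\frac2{15}$, and $(\frac16+d)(\frac16-\frac d2)\le\frac1{12}$ otherwise.
\item If he produces $q<\frac16$, the others produce $\frac16+e$ and $\frac16-\frac e2$ for some $e>0$. His profit is at most $q(\frac23-q)<\frac1{12}$.
\end{itemize}
Thus full collusion is a strong BBE outcome. Each firm believes that its rivals produce $\frac23$ in total, while they produce $\frac13$. So both the underinvestment and the wishful thinking that HW derive for two players with strategic substitutes can fail with three.
\end{example}

\section{Conclusion}\label{s:conc}

The set of BBE outcomes is now known exactly in all two-player interval games with unique best replies, and in all monotone games. HW's predictions of overinvestment and underinvestment reflect a single requirement, that threats be aligned with temptations. This requirement can lose its force when best replies are hump-shaped or when there is a third player.

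We have not obtained an exact characterization for games that are non-monotone and also have ties between best replies. Proposition \ref{p:ext} covers part of this case, and Example \ref{e:fail} shows that a different criterion is needed in general. With three or more players, we leave open the games that mix complements and substitutes, and the exact set of strong BBE outcomes under substitutes.

\appendix
\section{Proofs}\label{s:proofs}

\subsection{Notation and Two Lemmas}

With two players, the requirements on $\psi_1$ and $\psi_2$ are separate. We therefore fix an undominated profile $s^*$ and a player $i$, and ask when he can be deterred. Write
\[
X=S_i,\quad Y=S_j,\quad U=S_i^U,\quad u=\pi_i,\quad (x^*,y^*)=(s_i^*,s_j^*),
\]
and drop the index from $v_i$, $V_i$, $\sigma_i$, and $\tau_i$. Let $A$ and $B$ be the best-reply correspondences of players $i$ and $j$. Let $\psi$ be the belief of player $j$, and let $\varphi$ be a deviation of player $i$. An equilibrium is a pair $(x,y)$ with $x\in A(\varphi(y))$ and $y\in B(\psi(x))$.

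Reversing the order of $X$ changes the sign of $\sigma$. It preserves the monotonicity of $\psi$, the alignment of threats, and the dependence of $u$ on $y$. If $\sigma=1$, concavity gives
\begin{equation}\label{eq:left}
u(x,y^*)\le v\quad\text{for all }x\le x^*.
\end{equation}

\begin{lem}\label{l:red}
Let $y^*\in B(\psi(x^*))$.
\begin{enumerate}
\item The belief $\psi$ strongly deters player $i$ iff
\begin{equation}\label{eq:strong}
u(x,y)\le v\quad\text{for all }x\in U\text{ and }y\in B(\psi(x)).
\end{equation}
\item If best replies are unique, then weak deterrence, deterrence, and strong deterrence coincide.
\item If $\sigma=0$ and $\psi$ is blind, then $\psi$ deters player $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Every equilibrium is one of the pairs in \eqref{eq:strong}. Conversely, each such pair is an equilibrium under a blind belief $\varphi\equiv z$ with $x\in A(z)$. This proves part 1. With unique best replies the pair is the only equilibrium under this $\varphi$, so weak deterrence implies \eqref{eq:strong}. This proves part 2. For part 3, take $x\in A(\varphi(y^*))$. Then $(x,y^*)$ is a plausible equilibrium, and $u(x,y^*)\le V(y^*)=v$.
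\end{proof}

\begin{lem}\label{l:trigger}
Let $x^*<\max X$. Let $g:X\times[0,1]\to\mathbb R$ be upper semicontinuous, with $g(x^*,\theta)<v$ for all $\theta>0$. Then there are $x_1\in X$ with $x_1>x^*$ and a continuous, weakly increasing $\lambda:X\to[0,1]$ such that:
\begin{enumerate}
\item $\lambda(x)=0$ iff $x\le x^*$, and $\lambda(x)=1$ for $x\ge x_1$;
\item $g(x,\lambda(x))<v$ for $x\in(x^*,x_1]$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $k\ge1$, the compact set $\{x^*\}\times[2^{-k},1]$ lies in the relatively open set $\{g<v\}$. Hence there are $x_1>x_2>\cdots$ in $X$, converging to $x^*$, with $g<v$ on $[x^*,x_k]\times[2^{-k},1]$. Put $\lambda(x_k)=2^{1-k}$, interpolate linearly, and extend by $0$ on the left and by $1$ on the right. On $[x_{k+1},x_k]$ we have $\lambda\ge2^{-k}$, which gives property 2.
\end{proof}

\subsection{Proofs of Propositions \ref{p:unique} and \ref{p:partial}}\label{a:unique}

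\begin{proof}[Proof of Proposition \ref{p:unique}]
Write $a$ and $b$ for the best-reply functions, which are continuous. By Lemma \ref{l:red}, (a) and (b) are equivalent in both parts, and a player with $\sigma=0$ is deterred by a blind belief. So let $\sigma=1$. We show that a belief with $b(\psi(x^*))=y^*$ that satisfies \eqref{eq:strong} exists iff there is a threat, and that a monotone one exists iff there is an aligned threat.

\textbf{Necessity.} Put $r=b\circ\psi$. The continuous function $a(r(x))-x$ is positive at $x^*$ and nonpositive at $\max U$. Let $x'$ be its first zero to the right of $x^*$. Put $t=\psi(x^*)$, $t'=\psi(x')$, and $y'=r(x')$. Then $V(y')=u(x',y')\le v$, which is (T1).

For $x\in(x^*,x']$ we have $x^*<x\le a(r(x))$. A concave function with a unique maximizer is strictly increasing up to that maximizer, so
\[
u(x^*,r(x))<u(x,r(x))\le v .
\]
By the intermediate value theorem, each $y\in(y^*,y']$ equals $r(x)$ for some such $x$. This gives (T2). If $\psi$ is monotone, then $t'\ge t$, and the threat is aligned.

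\textbf{Sufficiency.} Let $(t,t',y')$ be a threat. By (T1), $y'\ne y^*$. Moving from $t$ toward $t'$, replace $t'$ by the first point at which $b=y'$. Then replace $t$ by the last point before it at which $b=y^*$. The sign of $t'-t$ is unchanged, and now $b$ maps $(t,t']$ into $(y^*,y']$.

By (T2), Lemma \ref{l:trigger} applies to $g(x,\theta)=u(x,b(t+\theta(t'-t)))$. Let $\psi=t+(t'-t)\lambda$, which is monotone if the threat is aligned. Inequality \eqref{eq:strong} holds for $x\le x^*$ by \eqref{eq:left}, for $x\in(x^*,x_1]$ by the lemma, and for $x>x_1$ by (T1).
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:partial}]
Put $u_p(x,y)=p\,u(x,y)+(1-p)u(x,y^*)$. The maximizer of a weighted average of $u(\cdot,z)$ and $u(\cdot,z')$ lies between $a(z)$ and $a(z')$, and hence in $U$. So a deviator always plays in $U$. A blind belief makes him play any given $x\in U$, and an opponent who observes the deviation then plays $b(\psi(x))$. Thus all three kinds of deterrence amount to \eqref{eq:strong} with $u_p$ in place of $u$.

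The function $u_p$ is continuous and strictly concave in $x$, with its maximizer in $U$. These are the only properties of $u$ used in the two steps above. Finally, $u_p(\cdot,y^*)=u(\cdot,y^*)$, and $u_p(x^*,y)<v$ iff $u(x^*,y)<v$. Hence $\sigma$ and (T2) are unchanged, and (T1) takes the stated form.
\end{proof}

\subsection{Proof of Proposition \ref{p:ext}}\label{a:ext}

The function $\bar b=\max B$ is upper semicontinuous. In parts 1 and 2, Lemma \ref{l:red} disposes of $\sigma=0$, so let $\sigma=1$. We first show that
\begin{equation}\label{eq:right}
c\le y^*\ \text{ and }\ V(c)\ge v\quad\Longrightarrow\quad\min A(c)>x^*.
\end{equation}
For $y\in[c,y^*)$ we have $u(x^*,y)<v\le V(y)$, so $x^*\notin A(y)$. Thus $[c,y^*]$ is covered by the disjoint, relatively open sets $\{y:\min A(y)>x^*\}$ and $\{y:\max A(y)<x^*\}$. The first contains $y^*$, so by connectedness it contains $c$.

\textbf{Part 1.} Let $\psi$ be monotone and deter player $i$. Put $t=\psi(x^*)$ and $c=\min B([t,\max X])\le y^*$. If $V(c)\le v$, then $y'=c$ gives an aligned threat.

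Suppose that $V(c)>v$, and consider the deviation $\varphi(y)=\max\{y,c\}$. In an equilibrium with $y<c$ we would have $x\in A(c)$. Then $x>x^*$ by \eqref{eq:right}, so $\psi(x)\ge t$ and $y\ge c$, a contradiction. Hence every equilibrium has $y\ge c$ and $x\in A(y)$. It gives the deviator $V(y)>v$, which contradicts deterrence.

\textbf{Part 2.} The interval $B(t')$ contains $y'<y^*$ and does not contain $y^*$. So $\bar b(t')<y^*$ and $t<t'$. Replace $t$ by the largest point of $[t,t']$ at which $\bar b\ge y^*$. Then $t<t'$ and $\bar b<y^*$ on $(t,t']$. Since $B$ has a closed graph, $B(t)$ contains a point that is at most $y^*$. As $B(t)$ is an interval, we still have $y^*\in B(t)$.

Apply Lemma \ref{l:trigger} to
\begin{equation}\label{eq:g}
g(x,\theta)=u\bigl(x,\bar b(t+\theta(t'-t))\bigr),
\end{equation}
and let $\psi=t+(t'-t)\lambda$. Define
\[
R(x)=\begin{cases}\{y^*\}&x<x^*,\\ B(\psi(x))\cap(-\infty,y^*]&x^*\le x\le x_1,\\ \{y'\}&x>x_1.\end{cases}
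\]
The values of $R$ are nonempty intervals contained in $B(\psi(x))$. Its graph is closed, because $y^*\in R(x^*)$ and $y'\in R(x_1)$. On this graph $u\le v$, by \eqref{eq:left}, positive externalities, the lemma, and (T1).

For any deviation $\varphi$, Kakutani's theorem gives $(x,y)$ with $x\in A(\varphi(y))$ and $y\in R(x)$. This is an equilibrium with payoff at most $v$. If it is implausible, then $\psi(x)=t$, so $x\le x^*$, and $(x,y^*)$ is an equilibrium. The latter is plausible, and it pays at most $v$ by \eqref{eq:left}. Thus $\psi$ deters player $i$.

\textbf{Part 3.} The stated condition, imposed on both players, implies that $s^*$ is undominated. By Lemma \ref{l:red}, strong deterrence means that $y^*\in B(\psi(x^*))$ and $u(x,\bar b(\psi(x)))\le v$ on $U$.

Suppose that the condition holds. If $\sigma=0$, take $\psi\equiv t$. If $\sigma=1$, take $\psi=t+(t'-t)\lambda$, with $\lambda$ obtained from \eqref{eq:g}. The required inequality follows from \eqref{eq:left}, Lemma \ref{l:trigger}, and $V(\bar b(t'))\le v$.

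Conversely, let a monotone $\psi$ deter strongly, and put $t=\psi(x^*)$. The inequality at $x^*$ gives $\bar b(t)=y^*$. Let $\sigma=1$. By part 1 and the continuity of $V$, there is $c<y^*$ with $V(c)=v$. Take $x'\in A(c)$, so that $x'>x^*$ by \eqref{eq:right}, and put $t'=\psi(x')$. From $u(x',\bar b(t'))\le v=u(x',c)$ we get $\bar b(t')\le c$. Hence $V(\bar b(t'))\le v$ and $t'>t$.

Finally, $u(x',y^*)>v=u(x^*,y^*)$, so concavity gives $u(x,y^*)>v$ on $(x^*,x']$. Therefore $\bar b(\psi(x))<y^*$ on this segment, whose image under $\psi$ contains $(t,t']$. \qed

\subsection{Proof of Proposition \ref{p:mono}}\label{a:mono}

Order $X$ so that player $j$ has decreasing differences. Then $\tau=\max X$, and (III) says that $\sigma\ge0$. Put $\underline y=\min B(\tau)$, so that $M_i^U=V(\underline y)$.

\textbf{Part 1, necessity.} Let $\psi$ be monotone and deter player $i$. The undistorted deviation yields $V(y)\ge M_i^U$ in every equilibrium, which gives (II). If $\sigma\ne0$, we claim that
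\begin{equation}\label{eq:notice}
\text{some }x\in A(y^*)\text{ has }\psi(x)\ne\psi(x^*)\text{ and }\min B(\psi(x))<y^*.
\end{equation}
Otherwise, consider $\varphi\equiv y^*$. In a plausible equilibrium $(x,y)$ with $\psi(x)=\psi(x^*)$ we have $y=y^*$, and in any other plausible equilibrium we have $y\ge y^*$. In both cases the deviator gets at least $V(y^*)>v$, a contradiction.

By (M1), the point $x$ in \eqref{eq:notice} has $\psi(x)>\psi(x^*)$. So $x>x^*$ and $\sigma=1$, which gives (III).

For (IV), let $\sigma=1$ and $y^*\in B(\tau)$. By (M1),
\begin{equation}\label{eq:above}
\min B(t)\ge y^*\quad\text{for all }t<\tau .
\end{equation}
Thus the point $x$ in \eqref{eq:notice} has $\psi(x)=\tau>\psi(x^*)$. It follows that $y^*$ is a best reply to two different strategies, and that $y^*>\underline y$. By (M2), $y^*=\max Y$. By \eqref{eq:above}, $y^*$ is then a best reply to every strategy.

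It remains to rule out the existence of $z$ with $\max A(z)\le x^*$. Such a $z$ is smaller than $y^*$, and by (M1) it forces $A$ to be increasing. So every best reply of player $i$ is at most $m=\max A(y^*)$. Let $x'=\min\psi^{-1}(\tau)$, which lies in $(x^*,m]$. By concavity, $u(\cdot,y^*)>v$ on $[x',m]$. Choose a small $\epsilon>0$ such that $u>v$ on $[x',m]\times[y^*-\epsilon,y^*]$.

Let $\varphi$ equal $z$ up to $y^*-\epsilon$, and then rise linearly to $\varphi(y^*)=y^*$. An equilibrium with $y=y^*$ pays $V(y^*)>v$. In an equilibrium with $y<y^*$, \eqref{eq:above} gives $\psi(x)=\tau$, so $x\in[x',m]$. Then $x\notin A(z)$, so $y>y^*-\epsilon$, and again the payoff exceeds $v$. This contradicts deterrence.

\textbf{Part 1, sufficiency.} If $\sigma=0$, use Lemma \ref{l:red}. Let $\sigma=1$. If $y^*\notin B(\tau)$, choose $t$ with $y^*\in B(t)$. By (II), $(t,\tau,\underline y)$ is an aligned threat, and the construction for part 2 of Proposition \ref{p:ext} deters player $i$.

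If $y^*\in B(\tau)$, put $\alpha=\min_z\max A(z)$. The minimum is attained by (M1), and $\alpha>x^*$ by (IV). Let $\psi$ rise linearly from $\min X$ at $x^*$ to $\tau$ at $\alpha$, and be constant on either side. By (IV), $y^*\in B(\psi(x^*))$. Given $\varphi$, take $x=\max A(\varphi(\underline y))\ge\alpha$. Then $(x,\underline y)$ is an equilibrium, and it is plausible because $\psi(x)=\tau\ne\psi(x^*)$. It pays at most $V(\underline y)\le v$.

\textbf{Part 2.} We use part 3 of Proposition \ref{p:ext}, and the fact that $\bar b$ is weakly decreasing. Both criteria require $y^*$ to be a value of $\bar b$, so assume this. If $\sigma=0$, then $v=V(y^*)\ge V(\bar b(\tau))$, and both criteria hold.

Let $\sigma\ne0$. If $t$ and $t'$ are as in Proposition \ref{p:ext}, then $\bar b(t')<\bar b(t)$. So $t'>t$, $\sigma=1$, and $V(\bar b(\tau))\le V(\bar b(t'))\le v$. Conversely, let $\sigma=1$ and $V(\bar b(\tau))\le v$, so that $\bar b(\tau)<y^*$. Let $t$ be the largest point at which $\bar b\ge y^*$. Since $\bar b$ is weakly decreasing and takes the value $y^*$, we have $\bar b(t)=y^*$. The pair $(t,\tau)$ has the required properties. \qed

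\subsection{Proof of Proposition \ref{p:n}}\label{a:n}

Let $b_i:S_{-i}\to[\ell_i,h_i]$ be the best-reply function. It is continuous, weakly increasing under complements, and weakly decreasing under substitutes. A belief $\psi_i$ induces the \emph{reaction function} $r_i=b_i\circ\psi_i$. If $\psi_i$ is monotone, then $r_i$ is monotone in the same direction as $b_i$. The converse also holds.

\begin{lem}\label{l:react}
Every continuous $r_i:S_{-i}\to[\ell_i,h_i]$ is induced by some biased belief. If $r_i$ is monotone in the same direction as $b_i$, then it is induced by a monotone one.
\end{lem}

\begin{proof}
Let $\gamma:[0,1]\to S_{-i}$ be the segment from the least point of $S_{-i}$ to the greatest. The function $b_i\circ\gamma$ is continuous, monotone, and onto $[\ell_i,h_i]$. By the first-order condition, it takes each value in $(\ell_i,h_i)$ only once. So it restricts to a homeomorphism from a closed subinterval onto $[\ell_i,h_i]$. Let $f$ be the inverse of this homeomorphism, and take $\psi_i=\gamma\circ f\circ r_i$.
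\end{proof}

We can therefore work with reaction functions. Condition (I) is clearly necessary. So is (II), because the undistorted deviation yields $V_i(s_{-i})\ge V_i(\ell_{-i})$.

Choose $c,L>0$ such that $c\le\partial\pi_i/\partial s_k\le L$ for $k\ne i$, and $|\partial\pi_i/\partial s_i|\le L$. For a profile $s$, put $d_k=s_k-s_k^*$, with positive part $d_k^+$ and negative part $d_k^-$. Let
\[
D_j=\max_{k\ne j}d_k^-,\qquad Z_j=\sum_{k\ne j}d_k^+,\qquad G_i=\pi_i(s_i,s_{-i}^*)-v_i .
\]
Then $G_i\le L|d_i|$. By concavity, $G_i\le0$ unless $\sigma_id_i>0$. Changing the opponents' strategies one at a time gives
\begin{equation}\label{eq:est}
\pi_i(s)\le v_i+G_i+LZ_i-cD_i .
\end{equation}

\textbf{Part 1, necessity.} Let $\sigma_i=1$, and let player $i$ deviate to the constant reaction $b_i(s_{-i}^*)>s_i^*$. The others' reactions are increasing, so they map $\prod_{k\ne i}[s_k^*,h_k]$ into itself. By Brouwer's theorem there is an equilibrium with $s_{-i}\ge s_{-i}^*$. It pays at least $V_i(s_{-i}^*)>v_i$, so $s^*$ is not a strong BBE outcome.

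Now suppose that $s_k^*=\ell_k$ for all opponents $k$ except possibly one, say $j$. Then every equilibrium has $s_{-j}\ge s_{-j}^*$, and hence $s_j\ge s_j^*$. So every equilibrium is profitable, and $s^*$ is not a BBE outcome.

\textbf{Part 1, sufficiency.} Let $r_j=\max\{\ell_j,\,s_j^*-KD_j\}$, where $K\ge L/c$. Take $K$ so large that $r_j=\ell_j$ whenever $s_k=\ell_k<s_k^*$ for some $k\ne j$. After a deviation of player $i$, every equilibrium has $Z_i=0$.

Let $\sigma_i\le0$, and consider any equilibrium. If $d_i\ge0$, then $G_i\le0$, and \eqref{eq:est} gives $\pi_i(s)\le v_i$. If $s_{-i}=\ell_{-i}$, then $\pi_i(s)\le M_i^U\le v_i$. In the remaining case $d_i<0$ and some opponent $j$ has $s_j>\ell_j$. Then $D_i\ge KD_j\ge K|d_i|$, and \eqref{eq:est} again gives $\pi_i(s)\le v_i$. So player $i$ is strongly deterred.

If $\sigma_i=1$ and two opponents have $s_k^*>\ell_k$, then $\ell_{-i}$ satisfies the opponents' reaction functions whatever player $i$ plays. So after any deviation there is an equilibrium that pays at most $M_i^U$.

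\textbf{Part 2, necessity.} Let $\sigma_i=-1$, and let player $i$ deviate to the reaction $\min\{s_i^*,b_i\}$. In an equilibrium $s$, concavity implies that he gets
\[
\hat V(s_{-i}):=\max_{x\le s_i^*}\pi_i(x,s_{-i}).
\]
The function $\hat V$ is strictly increasing in each coordinate, and $\hat V(s_{-i}^*)>v_i$. Take an equilibrium with $\hat V(s_{-i})\le v_i$. Some opponent $j$ must have $s_j<s_j^*$. Since $r_j$ is weakly decreasing, some player $w$ has $s_w>s_w^*$, and $w\ne i$ because $s_i\le s_i^*$. Thus $s_w^*<h_w$. Moreover, the point $q=(s_w^*,(\ell_k)_{k\ne i,w})$ satisfies $\hat V(q)<\hat V(s_{-i})\le v_i$.

If $b_i(q)\le s_i^*$, then $V_i(q)=\hat V(q)<v_i$. Otherwise, $b_i(q')=s_i^*$ at some interior point $q'$ of the segment from $q$ to $s_{-i}^*$. Since $q\le q'\le s_{-i}^*$ and $q'\neq s_{-i}^*$, we get $V_i(q)\le V_i(q')=\pi_i(s_i^*,q')<v_i$. In both cases \eqref{eq:w} holds.

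\textbf{Part 2, sufficiency.} For each player $m$ with $\sigma_m=-1$, fix an opponent $w(m)$ as in \eqref{eq:w}. Let $H$ be the set of these opponents. Such an $m$ has $s_m^*>\ell_m$. Since $V_m(s_{-m}^*)>v_m$, \eqref{eq:w} also gives $s_k^*>\ell_k$ for some $k\ne m,w(m)$. Hence
\begin{equation}\label{eq:two}
\text{for each }w\in H,\text{ at least two players }k\ne w\text{ have }s_k^*>\ell_k .
\end{equation}

Let $\Delta$ be the greatest length of a strategy set. Let $\delta$ be the least positive number among the $s_k^*-\ell_k$, or $1$ if there is none. Choose $\epsilon\in(0,1)$ so small that $2L\epsilon\le c$, $L\epsilon\Delta\le c\delta$, and, for each $m$ as above and $w=w(m)$,
\begin{equation}\label{eq:eps}
s_w^*+\epsilon\Delta\le h_w,\qquad V_m\bigl(s_w^*+\epsilon\Delta,(\ell_k)_{k\ne m,w}\bigr)\le v_m .
\end{equation}
Then choose $K$ with $c(K-1)\ge L(1+1/\epsilon)$. In particular, $K\ge1$ and $cK\ge2L$. Put $\epsilon_j=\epsilon$ for $j\in H$ and $\epsilon_j=0$ otherwise, and define
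\[
r_j=\max\{\ell_j,\ s_j^*+\epsilon_jD_j-KZ_j\}.
\]
This function is continuous and weakly decreasing, takes values in $[\ell_j,h_j]$, and equals $s_j^*$ at $s_{-j}^*$.

Fix a deviation of player $i$. If $\sigma_i=-1$, let $w=w(i)$. Otherwise let $w$ be any opponent, chosen from $H$ if possible. In both cases $\epsilon_k\le\epsilon_w$ for all $k\ne i$. For $k\ne i,w$, replace $r_k$ by $\min\{r_k,s_k^*\}$, and let $s$ be a fixed point of the resulting profile of reactions.

We first check that $s$ is an equilibrium for the original reactions. We have $Z_w=d_i^+$, so $d_w\ge\epsilon_wD_w-Kd_i^+$. This gives $\epsilon_wD_w\le d_w^++Kd_i^+$ and $d_w^-\le Kd_i^+$. For $k\ne i,w$ we have $D_k\le\max\{D_w,d_w^-\}$ and $Z_k=d_i^++d_w^+$. Therefore
\begin{equation}\label{eq:down}
\epsilon_kD_k-KZ_k\le-(K-1)d_w^+\le0 .
\end{equation}
So the truncation does not bind, and $s$ is an equilibrium. It remains to show that $\pi_i(s)\le v_i$. Note that $Z_i=d_w^+$.

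\emph{Case 1: $d_w\le0$.} By \eqref{eq:est} we may assume that $G_i>0$. If $d_i<0$, then $\sigma_i=-1$ and $w\in H$, so $d_w\ge\epsilon D_w>0$, a contradiction. Thus $d_i>0$. If $s_{-i}=\ell_{-i}$, we are done by (II). Otherwise some opponent $k$ has $s_k>\ell_k$, and
\[
-D_i\le d_k=\epsilon_kD_k-KZ_k\le D_i-Kd_i .
\]
Then $cD_i\ge cKd_i/2\ge Ld_i\ge G_i$, and \eqref{eq:est} applies.

In the remaining cases $d_w>0$. Then $w\in H$ and $d_w=\epsilon D_w-Kd_i^+\le\epsilon\Delta$.

\emph{Case 2: $d_w>0$, $\sigma_i=1$, and $d_i>0$.} Here $D_w=D_i$, so both $d_w$ and $d_i$ are at most $\epsilon D_i$. By \eqref{eq:est}, $\pi_i(s)\le v_i+(2L\epsilon-c)D_i\le v_i$.

\emph{Case 3: $d_w>0$, and $\sigma_i\le0$ or $d_i\le0$.} Now $G_i\le0$ unless $\sigma_i=-1$ and $d_i<0$, in which case $d_w=\epsilon D_w\ge\epsilon|d_i|$. So in any event $G_i\le Ld_w/\epsilon$.

If some $k\ne i,w$ has $s_k>\ell_k$, then \eqref{eq:down} gives $D_i\ge(K-1)d_w$. By \eqref{eq:est},
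\[
\pi_i(s)\le v_i+\bigl[L/\epsilon+L-c(K-1)\bigr]d_w\le v_i .
\]
Finally, suppose that $s_k=\ell_k$ for all $k\ne i,w$. If $\sigma_i=-1$, then $\pi_i(s)\le v_i$ by \eqref{eq:eps}. Otherwise $G_i\le0$, and $D_i\ge\delta$ by \eqref{eq:two}. Then \eqref{eq:est} gives $\pi_i(s)\le v_i+L\epsilon\Delta-c\delta\le v_i$. \qed

\end{document}
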